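\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\text{Im}\,}
\renewcommand{\Re}{\text{Re}\,}
\newcommand{\mpi}{M_\pi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\text{d}}
\newcommand{\sm}{s_{\rm m}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Extracting the chiral anomaly from $\gamma\pi\to\pi\pi$ with a bounded high-energy error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact, crossing-symmetric representation of $\gamma\pi\to\pi\pi$ in which all contributions from above the matching point, including inelastic channels and all partial waves, form a conformal series with bounded coefficients. The bound is set by an average $\bar\sigma$ of the high-energy cross section, which is itself limited by the pion polarizability sum $\alpha_\pi+\beta_\pi$. This yields sum rules for the chiral anomaly that need no phase shifts above $1\GeV$. With the real part of the $P$-wave at three energies, the high-energy error is at most $0.07\%\times(\bar\sigma/\mu\text{b})^{1/2}$, and at most $1.3\%$ if one only knows that $\alpha_\pi+\beta_\pi\le10^{-4}\,\text{fm}^3$. It falls geometrically with the number of energies.
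\end{abstract}

\maketitle

\section{Introduction}

Chiral symmetry predicts the strength of $\gamma\pi\to\pi\pi$ without free parameters. For massless quarks and vanishing momenta, the Wess--Zumino--Witten anomaly~\cite{WZW} gives~\cite{LET}
\beq
F_{3\pi}=\frac{eN_c}{12\pi^2F_\pi^3}=9.78\GeV^{-3}.
\eeq
Measurements near threshold~\cite{Antipov,Giller} confirm this value to about $10\%$, once loop and electromagnetic corrections are applied~\cite{Bijnens,Hannah,Ametller}.

Hoferichter, Kubis, and Sakkas~\cite{HKS} showed that data up to $1\GeV$ can be used as well, by fitting a two-parameter dispersive amplitude built on the $\pi\pi$ $P$-wave phase shift. Such data have been taken at COMPASS~\cite{COMPASS}. The formalism has since been continued to the $\rho$ pole~\cite{HKZ} and applied to lattice QCD~\cite{Niehus}. In all three papers the dispersion relation omits the absorptive parts with $l\ge3$, and it needs a prescription for the $P$-wave at high energies. Either elastic unitarity is extended with an assumed phase, or the absorptive part is set to zero above a matching point. The resulting error has been estimated by varying cutoffs~\cite{HKS} and with models for the $\rho'$, $\rho''$, and $\rho_3(1690)$~\cite{HKZ}. To our knowledge it has never been bounded. A small deviation from the low-energy theorem could therefore not be separated from a failure of the prescription.

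Here we remove the prescription and bound the error. Our first result is the exact representation~\eqref{main}. It consists of a term fixed by the absorptive part below the matching point and a series whose coefficients lie in a ball of known radius. Our second result is the sum rule~\eqref{sumrule}, which determines the amplitude at the soft-photon point, and thus the anomaly, with an explicit worst-case error. That error can be made arbitrarily small. The quark-mass correction that relates the soft-photon point to the chiral limit is a separate problem, which we do not improve on.

The derivation uses two known techniques. Dispersion relations along crossing-symmetric lines are due to Auberson and Khuri~\cite{AK} and Mahoux, Roy, and Wanders~\cite{MRW}, and the conditions that tie different lines together are discussed in Refs.~\cite{AK,SZ,EGGZ}. Conformal series with bounded coefficients are familiar from form factors~\cite{BGL}, for which Caprini~\cite{Caprini} combined the phase at low energies with an integral over the modulus at high energies. Related bounds for scattering amplitudes~\cite{HSZ}, including large-$N_c$ bounds on the anomaly~\cite{largeN}, rest on the positivity of elastic absorptive parts, whereas that of $\gamma\pi\to\pi\pi$ has no definite sign. The new step is to show that the cross section of this reaction controls a Hardy norm on a whole family of lines at once. Together with analyticity at their common point, this leaves finitely many bounded coefficients at each order, so that the $P$-wave suffices to fix the lowest one.

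Section~\ref{sec:kin} fixes conventions and assumptions. We derive the representation in Sec.~\ref{sec:rep}, apply it to the anomaly in Sec.~\ref{sec:anomaly}, and summarize in Sec.~\ref{sec:sum}. The appendices treat the domain of validity, the convergence of the sum rules, and the error constants.

\section{Kinematics and partial-wave decomposition}
\label{sec:kin}

We work in the isospin limit and at leading order in $e$, and set $\mpi=1$ unless it is shown. As in Ref.~\cite{HKS}, the amplitude for $\gamma(q)\pi^-(p_1)\to\pi^-(p_2)\pi^0(p_0)$ is $i\epsilon_{\mu\nu\alpha\beta}\epsilon^\mu p_1^\nu p_2^\alpha p_0^\beta\,\F(s,t,u)$, with $s+t+u=3$ and
\beq
t,u=\frac{3-s}{2}\pm\frac{s-1}{2}\sigma_s z,\qquad \sigma_s=\sqrt{1-\frac4s},\qquad z=\cos\theta_{\rm cm}.
\eeq
In terms of the average $\langle g\rangle=\frac34\int_{-1}^1\diff z\,(1-z^2)g$, the partial waves and the cross section are given by
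\beq
\label{xs}
\F=\sum_{\text{odd }l}f_l(s)P_l'(z),\qquad f_1=\langle\F\rangle,\qquad
\sigma(s)=\frac{(s-4)^{3/2}(s-1)}{768\pi\sqrt s}\big\langle|\F|^2\big\rangle .
\eeq
The quantity to be extracted is the value at the soft-photon point, $\F_0=\F(1,1,1)$.

Like Ref.~\cite{HKS}, we assume Mandelstam analyticity. Specifically:
\begin{itemize}
\item[(i)] $\F$ is symmetric in its arguments, obeys Schwarz reflection, and is holomorphic when none of $s,t,u$ lies in $[4,\infty)$.
\item[(ii)] $\F$ is locally H\"older continuous up to either rim of a cut while the other two variables stay off theirs. It is polynomially bounded in $s$ for $t$ in a neighborhood of any point $t\le0$.
\end{itemize}
The number of subtractions need not be specified.

We choose a matching point $16\le\sm\le79$, i.e., $\sqrt{\sm}$ up to $1.24\GeV$. The only information used from above $\sm$ is the mean cross section
\beq
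\bar\sigma=(\sm-1)\int_{\sm}^\infty\diff s\,\frac{\sigma(s)}{(s-1)^2}.
\eeq
This quantity is bounded even without high-energy data. The Baldin sum rule~\cite{Baldin} expresses the polarizabilities of the charged pion through the total photoabsorption cross section $\sigma_{\rm tot}\ge\sigma$, so that
\beq
\label{baldin}
\alpha_\pi+\beta_\pi=\frac{\mpi}{\pi^2}\int_{4\mpi^2}^\infty\diff s\,\frac{\sigma_{\rm tot}(s)}{(s-\mpi^2)^2}
\ \ge\ \frac{\mpi\,\bar\sigma}{\pi^2(\sm-\mpi^2)} .
\eeq

\section{Dispersive representation}
\label{sec:rep}

\subsection{Crossing-symmetric lines}

By symmetry, $\F$ is a holomorphic function of
\beq
\label{wphi}
w=3-st-tu-us=\frac{(s-1)^2}{4}\big(3+\sigma_s^2z^2\big),\qquad
\phi=stu-1=\frac{(s-1)^2(s-4)}{4}\big(1-z^2\big).
\eeq
Both variables vanish at the soft-photon point, and for any $s'$
\beq
\label{cubic}
(s'-s)(s'-t)(s'-u)=(s'-1)^3-s'w-\phi .
\eeq
Consider the complex line $\phi=aw$ with fixed $a\ge0$. By Eq.~\eqref{cubic}, one of the Mandelstam variables equals $s'\ge4$ exactly when
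\beq
w=w_a(s')=\frac{(s'-1)^3}{s'+a},\qquad\text{with}\qquad w_a'(s')=\frac{(s'-1)^2(2s'+3a+1)}{(s'+a)^2}>0 .
\eeq
On such a line $\F$ thus has the single cut $w\ge w_a(4)$. On the cut the other two variables have the negative sum $3-s'$ and the positive product $(1+\phi)/s'$. They are therefore negative, or complex conjugates with negative real part. By (i), the values of $\F$ on the two rims are then complex conjugates. We call the imaginary part on the upper rim $A(s',z')$, where Eq.~\eqref{wphi} gives
\beq
\label{zprime}
1-z'^2=\frac{4a(s'-1)}{(s'+a)(s'-4)},\qquad z'^2=\frac{s'(s'-4-3a)}{(s'+a)(s'-4)} .
\eeq
For $w\to\infty$ one Mandelstam variable tends to $-a$, so $\F$ is polynomially bounded on the line.

We use the lines with $0\le a\le a_{\rm m}=(\sm-4)/3$. By Eq.~\eqref{zprime}, they cover all physical points with $s\le\sm$, and the part of their cuts with $s'\ge\sm$ lies in the physical region. Below $\sm$, $z'$ can be imaginary, but the expansion $A=\sum_l\Im f_l(s')P_l'(z')$ still converges (Appendix~\ref{app:domain}).

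It is convenient to rescale the variables,
\beq
\label{XY}
X=\frac{\sm w+\phi}{(\sm-1)^3},\qquad Y=\frac{4\phi}{(\sm-1)^2(\sm-4)},\qquad
\xi=\frac YX,\qquad \zeta=\frac{1-\sqrt{1-X}}{1+\sqrt{1-X}} .
\eeq
On a line, $X=w/w_a(\sm)$, and
\beq
\label{xi}
\xi=\frac{\gamma a}{\sm+a}\in[0,1],\qquad\gamma=\frac{4(\sm-1)}{\sm-4},
\eeq
labels the line. The variable $\zeta$ maps the $X$-plane cut along $[1,\infty)$ onto the unit disk, with $X=4\zeta/(1+\zeta)^2$. The unit circle corresponds to physical scattering above the matching point.

The part of the cut below $\sm$ starts at $X_0=w_a(4)/w_a(\sm)$ and generates the integral
\beq
\label{FD}
\F_D=\frac X\pi\int_{X_0}^1\frac{\diff X'\,A}{X'(X'-X)}
=\frac1\pi\int_4^{\sm}\diff s'\,A(s',z')\bigg\{\frac1{s'-s}+\frac1{s'-t}+\frac1{s'-u}-\frac3{s'-1}\bigg\}.
\eeq
The second form follows from $1-X/X'=(s'-s)(s'-t)(s'-u)/(s'-1)^3$. For $A=\Im f_1$, the sum $\F_0+\F_D$ is the finite-matching-point amplitude of Ref.~\cite{HKS} with zero input above $\sm$. We now determine how far $\F-\F_D$ can be from a constant.

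\subsection{Bound from the high-energy cross section}

For a function $H$ on the family of lines, we define the norm
\beq
\label{norm}
\|H\|^2=\int_0^1 2\xi\,\diff\xi\int_{-\pi}^{\pi}\frac{\diff\theta}{2\pi}\,\big|1-e^{i\theta}\big|\,\big|H(\zeta=e^{i\theta},\xi)\big|^2 ,
\eeq
and denote the associated scalar product by $(\cdot\,,\cdot)$. We will show that
\beq
\label{B}
\|\F\|\le B\equiv\frac{64\sqrt{2\bar\sigma}}{\sm-4\mpi^2}.
\eeq

On the circle, $X^{-1/2}=\cos(\theta/2)$ and $|1-e^{i\theta}|=2|\sin(\theta/2)|$. Hence
\beq
\label{normX}
\|\F\|^2=\frac4\pi\int_0^1\xi\,\diff\xi\int_1^\infty\frac{\diff X}{X^{3/2}}|\F|^2 .
\eeq
In the cross section~\eqref{xs} we use the symmetry $z\to-z$ and change variables from $z\in[0,1]$ to $a$. Equation~\eqref{zprime} gives $|\diff z/\diff a|=2s(s-1)/[z(s+a)^2(s-4)]$, so that
\beq
\label{dsda}
\sigma(s)=\frac{(s-1)^3}{64\pi}\int_0^{(s-4)/3}\frac{a\,\diff a\;|\F|^2}{(s+a)^{5/2}(s-4-3a)^{1/2}} .
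\eeq
Next, at fixed $a$,
\beq
\frac{\diff X}{X^{3/2}}=\sqrt{w_a(\sm)}\;\frac{(2s+3a+1)\,\diff s}{(s-1)^{5/2}(s+a)^{1/2}} .
\eeq
The two measures can be compared by means of
\beq
(2s+3a+1)^2(s-4-3a)=4(s-1)^3-27(a+1)^2(s+a)\le4(s-1)^3 .
\eeq
Since $(s-1)/(s+a)$ increases with $s$, we obtain for $s\ge\sm$
\beq
\label{compare}
\frac{(s-1)\,\diff s}{(s+a)^{5/2}(s-4-3a)^{1/2}}
\ge\frac{(s-1)^2}{2(s+a)^2\sqrt{w_a(\sm)}}\frac{\diff X}{X^{3/2}}
\ge\frac{\sqrt{\sm-1}}{2(\sm+a)^{3/2}}\frac{\diff X}{X^{3/2}} .
\eeq
Finally, Eq.~\eqref{xi} implies
\beq
\label{compare2}
\frac{a\,\diff a}{(\sm+a)^{3/2}}=\frac{(\sm+a)^{3/2}}{\gamma^2\sm}\,\xi\,\diff\xi\ge\frac{\sqrt{\sm-1}}{\gamma^2}\,\xi\,\diff\xi .
\eeq
We insert Eq.~\eqref{dsda} into $\bar\sigma$, drop the positive contribution from $a>a_{\rm m}$, and apply Eqs.~\eqref{compare}, \eqref{compare2}, and \eqref{normX}. The result is
\beq
\frac{\bar\sigma}{\sm-1}\ge\frac{\sm-1}{128\pi\gamma^2}\int_0^1\xi\,\diff\xi\int_1^\infty\frac{\diff X}{X^{3/2}}|\F|^2=\frac{\sm-1}{512\gamma^2}\|\F\|^2 ,
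\eeq
which is Eq.~\eqref{B}.

All numbers below refer to $\sm=51\mpi^2=(0.997\GeV)^2$. For this value, Eqs.~\eqref{B} and \eqref{baldin} read
\beq
\label{Bnum}
B=5.01\GeV^{-3}\sqrt{\frac{\bar\sigma}{\mu\text{b}}}\ \le\ 94\GeV^{-3}\sqrt{\frac{\alpha_\pi+\beta_\pi}{10^{-4}\,\text{fm}^3}} .
\eeq

\subsection{Conformal expansion}

Let $R_j(\xi)=\sqrt{j+1}\,P_j^{(0,1)}(2\xi-1)$ be the Jacobi polynomials that are orthonormal for the measure $2\xi\,\diff\xi$ on $[0,1]$. On this interval $|R_j|\le(j+1)^{3/2}$~\cite{Szego}, and therefore
\beq
\label{nk}
\sum_{j\le k}R_j(\xi)^2\le n_k^2,\qquad n_k=\frac{(k+1)(k+2)}2 .
\eeq
We write $\Pi_k$ for the orthogonal projector onto $R_0,\dots,R_k$. The functions
\beq
E_{kj}=\frac{\zeta^kR_j(\xi)}{\sqrt{1-\zeta}}
\eeq
are orthonormal with respect to Eq.~\eqref{norm}. We define
\beq
c_{kj}=(E_{kj},\F),\qquad h_{kj}=(E_{kj},\F_D),
\eeq
which are real by Schwarz reflection. The $h_{kj}$ are square summable, because on the circle $\F_D$ has at most a logarithmic singularity at $\zeta=1$, uniformly in $\xi$.

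On each line, $\F$ and $\F_D$ have the same discontinuity for $X<1$. Thus
\beq
\label{G}
G=\sqrt{1-\zeta}\,(\F-\F_D)=\sum_{k\ge0}g_k(\xi)\zeta^k
\eeq
is holomorphic in the unit disk for every $\xi\in[0,1]$. We compute $\Pi_kg_k$ from the boundary of the disk and $(1-\Pi_k)g_k$ from its center.

By (ii), $(1+\zeta)^pG$ is bounded in the disk for some integer $p$. Smirnov's theorem~\cite{Duren} states that the quotient of a bounded holomorphic function and a bounded outer function, here $(1+\zeta)^p$, belongs to the Hardy space $H^2$ if its boundary values are square integrable. By Eq.~\eqref{B}, this holds for almost every $\xi$. For those $\xi$ the Taylor coefficients of $G$ equal its Fourier coefficients on the circle, and so
\beq
\label{par}
\Pi_kg_k=\sum_{j\le k}(c_{kj}-h_{kj})R_j .
\eeq

Near the soft-photon point, $\F$ is a convergent power series in $X$ and $Y=\xi X$. The coefficient of $X^m$ at fixed $\xi$ is therefore a polynomial in $\xi$ of degree at most $m$. Since $X=\mathcal O(\zeta)$, the coefficient of $\zeta^k$ in $\sqrt{1-\zeta}\,\F$ has degree at most $k$. These are the locality conditions of Refs.~\cite{AK,SZ}. If $m_k(\xi)$ denotes the coefficient of $\zeta^k$ in the Taylor series of $\sqrt{1-\zeta}\,\F_D$, they imply
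\beq
\label{perp}
(1-\Pi_k)g_k=-(1-\Pi_k)m_k .
\eeq

Inserting Eqs.~\eqref{par} and \eqref{perp} into Eq.~\eqref{G}, and applying Bessel's inequality to Eq.~\eqref{B}, we obtain the representation
\beq
\label{main}
\boxed{\;\F=\F_L+\sum_{k=0}^\infty\sum_{j=0}^kc_{kj}E_{kj},\qquad\sum_{j\le k}c_{kj}^2\le B^2\;}
\eeq
with the low-energy term
\beq
\label{FL}
\F_L=\F_D+\F_N-\sum_{j\le k}h_{kj}E_{kj},\qquad
\F_N=-\frac1{\sqrt{1-\zeta}}\sum_{k\ge1}\zeta^k\,(1-\Pi_k)m_k(\xi).
\eeq
For $|\zeta|<1$ and $\xi\in[0,1]$, the series in $c_{kj}$ and $h_{kj}$ converge absolutely and locally uniformly by Eq.~\eqref{nk}. The series $\F_N$ then converges because Eq.~\eqref{G} does. Equation~\eqref{main} thus holds at the soft-photon point and at all physical points with $s<\sm$.

The term $\F_L$ is linear in the absorptive part below $\sm$ and contains no free parameter. The $P$-wave does not contribute to $\F_N$: for $A=\Im f_1(s')$, the integral~\eqref{FD} is itself holomorphic in $X$ and $Y$ near the origin, so that $\Pi_km_k=m_k$.

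If the series in Eq.~\eqref{main} is cut at $k=N$, the Cauchy--Schwarz inequality bounds the remainder at a physical point by
\beq
\frac{B}{\sqrt{1-\zeta}}\Big(\sum_{k>N}n_k^2\zeta^{2k}\Big)^{1/2}.
\eeq
From threshold up to the $\rho$ peak, $s\le31$, one has $\zeta<0.1094$ at all angles. The remainder is then below $0.078B$, $0.015B$, and $0.0024B$ for $N=1$, $2$, and $3$.

\section{Extracting the chiral anomaly from cross-section data}
\label{sec:anomaly}

We first express $\F_0$ through low-energy quantities, then describe how these follow from data, and finally relate $\F_0$ to $F_{3\pi}$.

\subsection{Sum rules and error bounds}

At the soft-photon point, Eq.~\eqref{main} reduces to $\F_0=c_{00}-h_{00}$. Its $P$-wave projection is
\beq
d(s)\equiv\Re\big[f_1(s)-\langle\F_L\rangle\big]=\sum_{j\le k}c_{kj}e_{kj}(s),\qquad e_{kj}(s)=\langle E_{kj}\rangle .
\eeq
For any energies $s_1,\dots,s_n\in[4,\sm)$ and any real weights $\lambda_i$, the Cauchy--Schwarz inequality now gives
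\beq
\label{sumrule}
\boxed{\;\Big|\F_0+h_{00}-\sum_i\lambda_i\,d(s_i)\Big|\le\varepsilon B,\qquad
\varepsilon^2=\sum_{j\le k}\Big(\delta_{k0}-\sum_i\lambda_ie_{kj}(s_i)\Big)^2\;}
\eeq
The constant $\varepsilon$ is purely kinematical. The bound covers every contribution from above $\sm$, whatever its angular momentum or intermediate state.

The error has no lower limit as energies are added. For any $n$ distinct energies in $[4,s_*]$ with $s_*<\sm$, the optimal weights achieve
\beq
\label{rate}
\varepsilon\le Kq^{\,n},
\eeq
where $K$ and $q<1$ depend only on $s_*$ and $\sm$. This is proved in Appendix~\ref{app:conv}.

Three energies already give a small error. We choose the weights such that the terms of degree zero and one in $X$ and $Y$ cancel in $\varepsilon$. Since $\langle z^2\rangle=1/5$, Eq.~\eqref{wphi} shows that this requires
\beq
\label{weights}
\sum_i\lambda_i=1,\qquad\sum_i\lambda_i\frac{(s_i-1)^2(4s_i-1)}{s_i}=0,\qquad\sum_i\lambda_i(s_i-1)^2(s_i-4)=0 .
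\eeq
Table~\ref{tab:err} gives the resulting bounds for two sets of energies, the second of which includes the $\rho$ peak. They are derived in Appendix~\ref{app:num}. For orientation, Ref.~\cite{HKZ} estimates a cross section of $1.7(6)\,\mu$b at the $\rho_3$ peak, and two-loop chiral perturbation theory (ChPT) gives $\alpha_\pi+\beta_\pi\approx0.16\times10^{-4}\,\text{fm}^3$~\cite{GIS}. The last column thus allows for six times the predicted polarizability, and lets $\gamma\pi\to\pi\pi$ above $1\GeV$ saturate all of it.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
Set & $s_i/\mpi^2$ & $\sqrt{s_i}$ [GeV] & $\varepsilon$ & $\bar\sigma\le1\,\mu$b & $\alpha_\pi+\beta_\pi\le10^{-4}\,\text{fm}^3$\\
\hline
I & $11,\,16,\,21$ & $0.46,\,0.56,\,0.64$ & $<1.32\times10^{-3}$ & $0.07\%$ & $1.3\%$\\
II & $11,\,21,\,31$ & $0.46,\,0.64,\,0.78$ & $<7.5\times10^{-3}$ & $0.39\%$ & $7.3\%$\\
\hline\hline
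\end{tabular}
\caption{Error constants for $\sm=51\mpi^2$. The last two columns are upper bounds on $\varepsilon B/F_{3\pi}$. They scale with the square roots of $\bar\sigma$ and of $\alpha_\pi+\beta_\pi$, respectively.}
\label{tab:err}
\end{table}

These weights emphasize the lower flank of the $\rho$, where there are fewer events than on the peak. In an actual analysis all energy bins can be included, since Eq.~\eqref{sumrule} holds for arbitrary weights. For unbiased input, the mean squared error is at most the variance of $\sum_i\lambda_id(s_i)-h_{00}$ plus $\varepsilon^2B^2$. Both terms are quadratic in the $\lambda_i$, so the best compromise follows from a linear system.

\subsection{Low-energy input}

The sum rule needs $\Re f_1(s_i)$ and the absorptive part below $\sm$. In the elastic region, Watson's theorem~\cite{Watson} gives $f_l=\pm|f_l|e^{i\delta^1_l}$. Both $\Re f_1$ and $\Im f_1$ then follow from the $P$-wave cross section and the $\pi\pi$ phase shift, after removal of one-photon exchange~\cite{Ametller,HKS}. No integral equation has to be solved. Three corrections to this input remain, all of which refer to energies below $\sm$.

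First, higher waves enter the cross section, but only at second order: $\langle|\F|^2\rangle=|f_1|^2+\langle|\F-f_1|^2\rangle$. They can be taken from the angular distribution, or bounded by means of Eq.~\eqref{main},
\beq
\big\langle|\F-f_1|^2\big\rangle^{1/2}\le\big\langle|\F_L-\langle\F_L\rangle|^2\big\rangle^{1/2}+B\Big[\sum_{j\le k}\big(\langle E_{kj}^2\rangle-e_{kj}^2\big)\Big]^{1/2}.
\eeq

Second, the absorptive parts with $l\ge3$ enter $\F_L$. They are products of two small factors, $|f_l|$ and $\sin\delta_l^1$, and start at $\mathcal O(p^{10})$ in ChPT~\cite{Hannah}. Equation~\eqref{FL} includes them exactly.

Third, Watson's theorem is modified if the elasticity $\eta$ of a $\pi\pi$ wave differs from one. Let $T_n$ be the normalized amplitudes for $\gamma\pi\to n$ in this wave, with $n=1$ for $\pi\pi$. Unitarity and time reversal give $T_1=\sum_nS_{1n}T_n^*$, and hence $|T_1-\eta e^{2i\delta}T_1^*|^2\le(1-\eta^2)\sum_{n\ne1}|T_n|^2$. The phase is therefore limited by the inequality of {\L}ukaszuk~\cite{Luk},
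\beq
\sin^2(\arg T_1-\delta)\le\frac{1-\eta}{1+\eta}\;\frac{\sum_{n\ne1}|T_n|^2}{|T_1|^2}.
\eeq

The uncertainties of the low-energy input propagate linearly through Eq.~\eqref{sumrule}. They come in addition to the errors in Table~\ref{tab:err}.

\subsection{Matching to chiral perturbation theory}

The one-loop amplitude~\cite{Bijnens} can be written as~\cite{HKS}
\beq
\F=F_{3\pi}\bigg\{1+3\mpi^2\bar C+\frac{1}{96\pi^2F_\pi^2}\sum_{x=s,t,u}x^2\int_{4\mpi^2}^\infty\frac{\diff s'\,\sigma_{s'}^3}{s'(s'-x)}\bigg\},
\eeq
where $\bar C$ contains a chiral logarithm and an $\mathcal O(p^6)$ low-energy constant. At $x=\mpi^2=1$, the substitution $y=\sigma_{s'}$ turns the integral into $\int_0^1\diff y\,2y^4/(3+y^2)=\sqrt3\,\pi-16/3$. Thus
\beq
\label{match}
\F_0=F_{3\pi}\bigg\{1+3\mpi^2\bar C+\frac{\mpi^2}{32\pi^2F_\pi^2}\Big(\sqrt3\,\pi-\frac{16}3\Big)+\mathcal O(\mpi^4)\bigg\}.
\eeq
The third term amounts to $0.08\%$. Resonance saturation gives $3\mpi^2\bar C=6.6\%$, with an uncertainty estimated at about one percent of $F_{3\pi}$~\cite{HKS,HKZ}. This uncertainty is common to all dispersive extractions from experiment and is not covered by our bound.

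\section{Summary}
\label{sec:sum}

We have derived a representation of $\gamma\pi\to\pi\pi$ that is exact under Mandelstam analyticity and retains all partial waves and inelastic channels. The region above the matching point enters only through coefficients whose squares sum to at most $8192\,\bar\sigma/(\sm-4\mpi^2)^2$. The high-energy error of the anomaly extraction, previously estimated from models, is thereby bounded by an observable. With three energies it is below $0.07\%$ for $\bar\sigma\le1\,\mu$b and below $1.3\%$ for $\alpha_\pi+\beta_\pi\le10^{-4}\,\text{fm}^3$, and it decreases geometrically as energies are added.

We have not analyzed data, and the constants in Table~\ref{tab:err} are upper bounds that need not be optimal. The remaining uncertainties in a test of the low-energy theorem are those of the input below $1\GeV$, of isospin breaking, and of the quark-mass correction in Eq.~\eqref{match}.

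\appendix

\section{Domain of validity}
\label{app:domain}

The partial-wave expansion of $A(s',z')$ converges inside the large Lehmann ellipse. This ellipse has foci $\pm1$ and semimajor axis $z_T=(2T+s'-3)/[(s'-1)\sigma_{s'}]$, where the double-spectral region begins at~\cite{HKS}
\beq
T(s')=\min\bigg\{\frac{8(2s'+1)}{s'-4},\ \frac{4(s'+2)}{s'-16}\bigg\}.
\eeq
The second entry is present only for $s'>16$. For $s'\ge4+3a$ the angle is physical. For smaller $s'$, $z'$ is imaginary and lies inside the ellipse if $1-z'^2<z_T^2$, i.e., if
\beq
\label{ellipse}
\frac{4a}{s'+a}\,(s'-1)^3<s'\,(2T+s'-3)^2 .
\eeq
For $\sm\le79$ we need this for $a\le25$ and $s'\le79$. The left-hand side increases with $a$, so we may take $a=25$.

If $s'\le22$, then $T\ge16$ and $2T+s'-3\ge s'+29>2(s'-1)$, which proves Eq.~\eqref{ellipse}. If $s'>22$, then
\beq
(2T+s'-3)^2=\Big(s'+5+\frac{144}{s'-16}\Big)^2>s'^2+10s'+313,\qquad\frac{(s'-1)^3}{s'}<s'^2-3s'+3,
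\eeq
and Eq.~\eqref{ellipse} follows from
\beq
(s'+25)(s'^2+10s'+313)-100(s'^2-3s'+3)=(s'+5)(s'-35)^2+1400-12s'>0 .
\eeq

\section{Convergence of the sum rules}
\label{app:conv}

For $j\le k$, $E_{kj}$ is holomorphic in $(X,Y)$ when $X\notin[1,\infty)$, because $\zeta/X$ is holomorphic there and $X^kR_j(Y/X)$ is a polynomial. For complex $\xi$, Bernstein's inequality for polynomials gives $|R_j(\xi)|\le(j+1)^{3/2}r(\xi)^j$. Here $r=|x+\sqrt{x^2-1}|\ge1$ with $x=2\xi-1$, so $r$ is continuous, equals one on $[0,1]$, and obeys $r\le3+4|\xi|$. Using also $|\zeta|\le|X|$, we find
\beq
\label{bern}
|\zeta^kR_j(\xi)|\le(j+1)^{3/2}\big(|\zeta|r\big)^k\le(j+1)^{3/2}\big(3|X|+4|Y|\big)^k .
\eeq

Let $z\in[-1,1]$. For $4\le s\le s_*$ we have $\xi\in[0,1]$ and $0<\zeta<1$, so $|\zeta|r<1$. For $1\le s\le4$, Eq.~\eqref{wphi} gives $0\le w\le27/4$ and $-1\le\phi\le0$, so $3|X|+4|Y|<0.11$ for $\sm\ge16$. By compactness, $[1,s_*]$ has a bounded, simply connected complex neighborhood $\Omega$ in which the left-hand side of Eq.~\eqref{bern} decreases geometrically in $k$, uniformly in $s$ and $z$. The vector $e(s)=(e_{kj}(s))_{j\le k}$ is therefore holomorphic in $\Omega$, and its $\ell^2$ norm is bounded there by some $K$. Moreover, $e_{kj}(1)=\delta_{k0}$.

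The smallest $\varepsilon$ is the distance of $e(1)$ from the span of the $e(s_i)$. It equals the maximum of $c\cdot e(1)$ over real unit vectors $c$ orthogonal to all $e(s_i)$. For such $c$, the function $c\cdot e(s)$ is bounded by $K$ in $\Omega$ and vanishes at every $s_i$. Let $\psi$ map $\Omega$ conformally onto the unit disk, with $\psi(1)=0$. Dividing by the Blaschke factors of the zeros and applying the maximum principle gives $|c\cdot e(1)|\le K\prod_i|\psi(s_i)|$. This proves Eq.~\eqref{rate} with $q=\max_{[4,s_*]}|\psi|<1$.

\section{Error constants}
\label{app:num}

We write $\Lambda(g)=\sum_i\lambda_i\langle g\rangle_{s=s_i}$ and expand $\zeta^k/\sqrt{1-\zeta}=\sum_{m\ge k}T_{km}X^m$. All $T_{km}$ are nonnegative, since $\zeta=X/4+X^2/8+5X^3/64+\dots$ has positive coefficients. For $k=0,1,2,3$,
\beq
T_{k2}=\Big(\frac{11}{128},\frac5{32},\frac1{16},0\Big),\qquad
T_{k3}=\Big(\frac{69}{1024},\frac{59}{512},\frac9{128},\frac1{64}\Big).
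\eeq
With the weights~\eqref{weights}, $\varepsilon$ is the norm of the vector $\sum_{m\ge2}T_{km}\Lambda(X^mR_j)$, $j\le k$. The triangle inequality gives $\varepsilon\le\varepsilon_1+\varepsilon_2$, where
\beq
\varepsilon_1^2=\sum_{j\le k\le3}\big[T_{k2}\Lambda(X^2R_j)+T_{k3}\Lambda(X^3R_j)\big]^2
\eeq
and $\varepsilon_2$ is any bound on the terms with $m\ge4$.

For $\sm=51$ and $v=1-z^2$, Eq.~\eqref{XY} becomes
\beq
X=X_s-\frac{(51-s)(s-1)^2(s-4)}{4s\cdot50^3}\,v,\qquad X_s=\frac{51(s-1)^3}{s\cdot50^3},\qquad Y=\frac{(s-1)^2(s-4)}{47\cdot50^2}\,v .
\eeq
The averages in $\varepsilon_1$ thus involve only $\langle v\rangle=4/5$, $\langle v^2\rangle=24/35$, $\langle v^3\rangle=64/105$, and
\beq
R_0=1,\quad R_1=\sqrt2\,(3\xi-2),\quad R_2=\sqrt3\,(10\xi^2-12\xi+3),\quad R_3=2\,(35\xi^3-60\xi^2+30\xi-4).
\eeq
For the remaining terms we use $0\le X\le X_s$, Eq.~\eqref{nk}, and $\sum_kn_k\zeta^k=(1-\zeta)^{-3}$. This allows us to take $\varepsilon_2=\sum_i|\lambda_i|\,\tau(X_{s_i})$, with
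\beq
\tau(X)=\sum_{m\ge4}\sum_kn_kT_{km}X^m=(1-\zeta)^{-7/2}-1-\frac78X-\frac{119}{128}X^2-\frac{1015}{1024}X^3 .
\eeq
At $s=11$, $16$, $21$, and $31$, one finds $10^4\,\tau(X_s)=0.021$, $0.635$, $7.34$, and $268.1$. The other values follow by elementary arithmetic and are listed in Table~\ref{tab:num}. The sums $\varepsilon_1+\varepsilon_2$, rounded up, are the bounds in Table~\ref{tab:err}.

\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
 & Set I & Set II\\
\hline
$\lambda_i$ & $2.74522,\ -2.42581,\ 0.68059$ & $1.62716,\ -0.80577,\ 0.17861$\\
$10^4\Lambda(X^2R_j)$, $j=0,1,2$ & $20.7,\ 1.4,\ -56.2$ & $54.9,\ 47.8,\ -115.6$\\
$10^4\Lambda(X^3R_j)$, $j=0,\dots,3$ & $8.7,\ -9.2,\ -4.0,\ 10.4$ & $42.9,\ -16.2,\ -39.2,\ -1.7$\\
$10^4\varepsilon_1$ & $6.54$ & $20.4$\\
$10^4\varepsilon_2$ & $6.60$ & $53.8$\\
\hline\hline
\end{tabular}
\caption{Weights and intermediate values for the two sets of energies.}
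\label{tab:num}
\end{table}

\end{document}
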